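\documentclass[twoside,10pt,reqno]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\nilp}{\mathfrak{n}}
\newcommand{\borel}{\mathfrak{b}}
\newcommand{\dbl}{\mathfrak{d}}
\newcommand{\Oh}{\Omega_{\h}}
\newcommand{\UhA}{U_{h}(\g,A,\tau)}
\newcommand{\DJgA}{U_{h}^{DJ}(\g,A,\tau)}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\begin{document}
\title[Quantized Lie superalgebras and the $R$-matrix]{Recovering quantized Lie superalgebras of classical type from the Etingof-Kazhdan $R$-matrix}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Geer proved that the Etingof-Kazhdan quantization of a Lie superalgebra of type A-G, with an arbitrary Cartan matrix, is isomorphic to the corresponding Drinfeld-Jimbo type superalgebra. We give a short proof of this theorem. The generators are read off from the $R$-matrix, and the relations are checked by looking at leading terms in $h$. The proof uses neither the functoriality of the quantization nor its compatibility with duals and doubles. It involves no Hopf pairing and does not depend on the form of the quantum Serre-type relations.
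\end{abstract}

\maketitle

\section{Introduction}

In Kac's classification \cite{K}, a Lie superalgebra $\g$ of type A-G with a chosen Borel sub-superalgebra is described by a Cartan matrix $(A,\tau)$, where $\tau$ lists the odd simple roots. These data can be quantized in two ways. The Drinfeld-Jimbo type superalgebra $\DJgA$ of \cite{KT,Yam} is given by a presentation, whose Serre-type relations vary with $(A,\tau)$. The Etingof-Kazhdan quantization $\UhA$ of \cite{EK1,G06} is the superalgebra $U(\g)[[h]]$, with its coproduct conjugated by a twist $J$ built from the KZ associator. Both contain the Cartan subalgebra $\h$. We give a new proof of the main theorem of \cite{G07}.

\begin{theorem}\label{T:main} (Geer; proof in \S\ref{SS:proof})
For every $\g$ of type A-G and every Cartan matrix $(A,\tau)$ of $\g$, there is an isomorphism of quantized universal enveloping (QUE) superalgebras
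$$\alpha:\DJgA\rightarrow\UhA$$
which is the identity on $\h$.
\end{theorem}

The proof in \cite{G07} follows the method of Etingof and Kazhdan for Kac-Moody algebras \cite{EK6}. So do the other proofs of such statements known to us: \cite{G06} for distinguished Cartan matrices, \cite{EG} for some affine superalgebras, and \cite{LZZ} for $\mathfrak{gl}(m|n)$. That method needs a second, functorial construction of the quantization, and the theorems that it commutes with duals and with doubles. One quantizes a free Borel superalgebra and solves functional equations to find its generators. One then builds a Hopf pairing from self-duality, identifies its kernel with the Serre ideal by a separate theorem, and returns to $\g$ through the quantum double.

\subsection{The method}
We use none of these steps, and work directly in $U(\g)[[h]]$. From the theory of quantum groups we quote only the existence of the two sides of Theorem \ref{T:main} (Theorems \ref{T:DJ} and \ref{T:EK}) and two standard identities for the associator.

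Let $R_{\beta}$ be the component of degree $(\beta,-\beta)$ of the $R$-matrix of $\UhA$. We show that $R_\beta=0$ unless $\beta\geq 0$, and we compute $R_0$. The axiom $(\Delta\otimes 1)(R)=R^{13}R^{23}$ then says that the first tensor factors of $R_0^{-1}R_{\alpha_i}$ have the coproduct required of $E_i$. The Chevalley automorphism gives $F_i$. Finally, the failure of a defining relation is a skew-primitive element. Its leading term in $h$ lies in $\g$, and the cobracket of $\g$ shows that this term is zero.

Section \ref{S:compl} contains two complements which are not needed for the proof. The first says that $\alpha$ matches the $R$-matrices, as required for the Drinfeld-Kohno theorem of \cite{G07}. The second says that Theorem \ref{T:DJ} need not be assumed if the Serre ideal is defined as a radical.

\subsection{Earlier ideas}
Extracting generators from a triangular $R$-matrix goes back to Faddeev, Reshetikhin and Takhtajan \cite{FRT}. It was recently applied to Stokes matrices for $\mathfrak{gl}(m|n)$ in \cite{LWX}. The use of the Chevalley automorphism to single out the standard quantization of a simple Lie algebra is due to Drinfeld \cite{D1}. Lemma \ref{L:sym} is an elementary relative of the duality symmetries studied in \cite{EG}. Lemma \ref{L:tri} could also be deduced from the quantum double description in \cite[\S 4]{EK1}; here we obtain it from the axioms for $R$. The induction in Lemma \ref{L:serre} is familiar from the theory of Nichols algebras \cite{AS}.

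\section{Preliminaries}\label{S:prelim}

We work over $\C$ and use the sign rule for superspaces throughout. In particular $[\,,]$ is the supercommutator, and permutations of tensor factors are super permutations. Superscripts, as in $R^{13}$ or $J^{21}$, indicate positions in a tensor product. We write $x\wedge a=x\otimes a-a\otimes x$ when $a$ is even.

Let $h$ be an indeterminate and $q=e^{h/2}$. A $\C[[h]]$-module is \emph{topologically free} if it has the form $V[[h]]$. Tensor products and presentations over $\C[[h]]$ are $h$-adically completed. A \emph{QUE superalgebra} is a topologically free Hopf superalgebra whose reduction modulo $h$ is an enveloping superalgebra.

A nonzero $X\in V[[h]]$ can be written as $h^{n}x+O(h^{n+1})$ with $0\neq x\in V$. We call $n$ the \emph{order} and $x$ the \emph{leading coefficient} of $X$. If $V$ is graded, then $X$ has degree $\beta$ when all its coefficients do, and every $X$ is the $h$-adically convergent sum of its homogeneous components. For a $\C[[h]]$-linear functional $\ell$ we put $(1\otimes\ell)(x\otimes y)=\ell(y)x$.

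We need three standard facts.
\begin{enumerate}
\item[(P1)] The primitive elements of $U(\g)$, for its usual coproduct $\Delta_0$, are the elements of $\g$.
\item[(P2)] An element of $V[[h]]\otimes W[[h]]$ which is killed by every $1\otimes\ell$, or by every $\ell\otimes1$, is zero.
\item[(P3)] A linear map from a complete and separated $\C[[h]]$-module to a topologically free one is bijective if it is bijective modulo $h$.
\end{enumerate}

\section{The Drinfeld-Jimbo type quantization}

\subsection{Lie superalgebras of type A-G}
Fix $(\g,A,\tau)$ of type A-G, the family $D(2,1,\alpha)$ included. Let $\alpha_i$, $i\in I$, be the simple roots, let $e_i,f_i,h_i$ be the Chevalley generators, and let $d_i\neq0$ be the symmetrizing factors. Let $Q$ be the free abelian group on the $\alpha_i$ and $Q_+=\sum_i\Z_{\geq0}\alpha_i$. We order $Q$ by means of $Q_+$. The height of $\sum_i n_i\alpha_i$ is $\sum_i n_i$. We use only the following well-known properties of $\g$ (see \cite{K}).

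\begin{itemize}
\item The superalgebra $\g$ is $Q$-graded, with $\g_0=\h$, $\deg e_i=\alpha_i=-\deg f_i$ and $[e_i,f_j]=\delta_{ij}h_i$. We have $\g=\nilp_-\oplus\h\oplus\nilp_+$, where the $e_i$ generate $\nilp_+$ and the $f_i$ generate $\nilp_-$. A \emph{root} is a $\beta\neq0$ with $\g_\beta\neq0$. We put $\borel_\pm=\h\oplus\nilp_\pm$.
\item There is an even non-degenerate supersymmetric invariant form $(\,,)$ of degree zero on $\g$. For $\beta\in Q$ define $t_\beta\in\h$ by $(t_\beta,a)=\beta(a)$, $a\in\h$. Then $t_{\alpha_i}=d_ih_i$, and $t_\beta\neq0$ for each root $\beta$.
\item The Chevalley automorphism $\omega$, given by $\omega(e_i)=-f_i$, $\omega(f_i)=-(-1)^{\bar e_i}e_i$ and $\omega|_\h=-id$, preserves the form. Here $\bar e_i$ is the parity of $e_i$.
\end{itemize}

Since we grade by $Q$, the simple roots need not be linearly independent on $\h$. Thus in type $A(n,n)$ one may take for $\g$ either the simple Lie superalgebra or $\mathfrak{gl}(n+1|n+1)$.

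\subsection{The cobracket}\label{SS:cobracket}
Let $\dbl=\g\oplus\h$, with the form $(\,,)-(\,,)|_\h$. Embed $\borel_\pm$ in $\dbl$ by $a+x\mapsto(a+x,\pm a)$ for $a\in\h$, $x\in\nilp_\pm$, and call the image $\dbl_\pm$. Then $(\dbl,\dbl_+,\dbl_-)$ is a super Manin triple. Its canonical element projects to
$$r=\tfrac12\Oh+\sum_k u_k\otimes u^k\in\g\otimes\g .$$
Here $\Oh\in\h\otimes\h$ is inverse to the form on $\h$, and $u_k$, $u^k$ are homogeneous bases of $\nilp_+$, $\nilp_-$ with $(u^k,u_l)=\delta_{kl}$. The Casimir element of $\g$ is $\Omega=r+r^{21}$, and the cobracket is $\delta(x)=[x\otimes1+1\otimes x,r]$. It vanishes on $\h$. For $y\in U(\g)$ of degree $\beta$ we have
\begin{equation}\label{E:Oh}
[\Oh,1\otimes y]=t_\beta\otimes y,\qquad [\Oh,y\otimes 1]=y\otimes t_\beta .
\end{equation}

\begin{lemma}\label{L:delta}
Let $\beta$ be a root and $x\in\g_\beta$.
\begin{enumerate}
\item[(a)] If $\beta<0$, the component of $\delta(x)$ in $\g_\beta\otimes\h$ is $-\frac12x\otimes t_\beta$.
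\item[(b)] If neither $\beta$ nor $-\beta$ is simple and $\delta(x)\in x\wedge\h$, then $x=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The term $[1\otimes x,r]$ lies in $\borel_+\otimes\g$ and does not contribute. In $[x\otimes1,r]$ only $\frac12\Oh$ contributes, and we apply \eqref{E:Oh}.

(b) Suppose $\beta>0$ and let $y,z\in\nilp_-$ be homogeneous. The term $[x\otimes1,r]\in\g\otimes\borel_-$ is orthogonal to $y\otimes z$. Hence
$$(\delta(x),y\otimes z)=\pm([x,y],z)=\pm(x,[y,z]).$$
The left side is zero because $\h\perp\nilp_-$. As $\beta$ is not simple, $\g_{-\beta}\subset[\nilp_-,\nilp_-]$, and so $x=0$. For $\beta<0$, exchange the roles of $\nilp_+$ and $\nilp_-$ and of the two tensor factors.
\end{proof}

\subsection{The superalgebra $\DJgA$}
Put $q_i=q^{d_i}$ and $K_i=q^{d_ih_i}$. The $\C[[h]]$-superalgebra $\DJgA$ is generated by $\h$ and by elements $\E_i,\F_i$ of the same parity as $e_i$. For $a,a'\in\h$ they satisfy
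\begin{gather}
[a,a']=0,\qquad [a,\E_i]=\alpha_i(a)\E_i,\qquad [a,\F_i]=-\alpha_i(a)\F_i,\label{E:weights}\\
[\E_i,\F_j]=\delta_{ij}\frac{K_i-K_i^{-1}}{q_i-q_i^{-1}}.\label{E:EF}
\end{gather}
The remaining defining relations are the quantum Serre-type relations of \cite{Yam}. All we need to know about their form is that each is a $Q$-homogeneous noncommutative polynomial in the $\E_i$ alone or in the $\F_i$ alone. In particular $\DJgA$ is $Q$-graded.

\begin{theorem}[\cite{KT,Yam}]\label{T:DJ}
$\DJgA$ is a QUE superalgebra in which the elements of $\h$ are primitive and
\begin{equation}\label{E:coprod}
\Delta(\E_i)=\E_i\otimes K_i+1\otimes\E_i,\qquad \Delta(\F_i)=\F_i\otimes1+K_i^{-1}\otimes\F_i .
\end{equation}
Its reduction modulo $h$ is identified with $U(\g)$ by $\E_i\mapsto e_i$, $\F_i\mapsto f_i$ and the identity on $\h$.
\end{theorem}

\section{The Etingof-Kazhdan quantization}

In this section we recall the definition of $\UhA$, determine the lowest terms of its $R$-matrix, and use them to prove Theorem \ref{T:main}.

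\subsection{The twist}
Let $\Omega_\dbl$ be the Casimir element of $\dbl$. Let $\Phi$ be the KZ associator, a noncommutative power series in $h\Omega_\dbl^{12}$ and $h\Omega_\dbl^{23}$. By \cite{D2} it satisfies
\begin{equation}\label{E:Phi}
\Phi^{1,2,34}\Phi^{12,3,4}=\Phi^{2,3,4}\Phi^{1,23,4}\Phi^{1,2,3},\qquad \Phi^{3,2,1}=(\Phi^{1,2,3})^{-1}.
\end{equation}
Let $M_\pm$ be the $\dbl$-module induced from the trivial $\dbl_\pm$-module $\C1_\pm$, and put $M=M_+\oplus M_-$. On $M^{\otimes4}[[h]]$ consider the operators
$$P=(\Phi^{2,3,4})^{-1}\Phi^{1,2,34},\qquad B=s^{23}e^{h\Omega_\dbl^{23}/2},$$
where $s^{23}$ exchanges the two middle factors. The $U(\dbl)$-module $M_+\otimes M_-$ is free on $1_+\otimes1_-$. So there is a unique $J_\dbl\in U(\dbl)^{\otimes2}[[h]]$ with
\begin{equation}\label{E:J}
J_\dbl\cdot\big((1_+\otimes1_-)\otimes(1_+\otimes1_-)\big)=P^{-1}BP\,(1_+\otimes1_+\otimes1_-\otimes1_-).
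\end{equation}
This is formula (3.1) of \cite{EK1}. Let $J\in U(\g)^{\otimes2}[[h]]$ be the image of $J_\dbl$ under the projection $\dbl\to\g$.

\begin{theorem}[\cite{EK1}, {\cite[\S\S5--6]{G06}}]\label{T:EK}
The superalgebra $U(\g)[[h]]$ with the coproduct $\Delta=J^{-1}\Delta_0J$ is a QUE superalgebra. The element $R=(J^{21})^{-1}e^{h\Omega/2}J$ is a quasitriangular structure on it; in particular
$$R\Delta=\Delta^{op}R,\qquad(\Delta\otimes1)(R)=R^{13}R^{23}.$$
Moreover $J\equiv1\bmod h$ and $R\equiv1+hr\bmod h^2$.
\end{theorem}

As in \cite[\S5.1]{G07}, $\UhA$ is this QUE superalgebra. We abbreviate it to $H$. By the theorem, $\Delta-\Delta^{op}$ is divisible by $h$, and
\begin{equation}\label{E:limit}
\Delta(x)-\Delta^{op}(x)\equiv h\delta(x)\bmod h^2\qquad(x\in\g).
\end{equation}
Give the second summand of $\dbl$ degree zero. All the operators in \eqref{E:J} preserve degree, so $J$ and $R$ have total degree zero. Hence $\Delta$ preserves degree, and the elements of $\h$ are primitive in $H$. We need one more property of $J$.

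\begin{lemma}\label{L:sym}
We have $(\omega\otimes\omega)(J)=J^{21}$. Consequently $\Delta\circ\omega=(\omega\otimes\omega)\circ\Delta^{op}$ and $(\omega\otimes\omega)(R)=R^{21}$.
\end{lemma}

\begin{proof}
Let $w$ reverse the order of the factors of $M^{\otimes4}$. By \eqref{E:Phi},
$$wPw^{-1}=\Phi^{1,2,3}(\Phi^{12,3,4})^{-1}=(\Phi^{1,23,4})^{-1}P .$$
Both $w$ and $\Phi^{1,23,4}$ commute with $B$. Therefore $w$ commutes with $P^{-1}BP$.

Extend $\omega$ to $\dbl$ by the identity on the second summand. It preserves $\Omega_\dbl$ and exchanges $\dbl_+$ with $\dbl_-$. So it acts on $M$ by $u1_\pm\mapsto\omega(u)1_\mp$, and $\omega^{\otimes4}$ also commutes with $P^{-1}BP$.

Now apply $w\circ\omega^{\otimes4}$ to \eqref{E:J}. This operator fixes both $1_+\otimes1_-\otimes1_+\otimes1_-$ and $1_+\otimes1_+\otimes1_-\otimes1_-$. Thus the right side is unchanged. Since $\Delta_0$ is cocommutative, on the left side $J_\dbl$ is replaced by $(\omega\otimes\omega)(J_\dbl)^{21}$. By uniqueness these two elements are equal. The other two identities follow from the definitions of $\Delta$ and $R$.
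\end{proof}

\subsection{The lowest terms of the $R$-matrix}
Write $R=\sum_{\beta\in Q}R_\beta$, where $R_\beta$ has degree $\beta$ in the first factor and $-\beta$ in the second. Modulo $h$ we have $R_0\equiv1$ and $R_\beta\equiv0$ for $\beta\neq0$. Sorting $(\Delta\otimes1)(R)=R^{13}R^{23}$ by the degree of the third factor gives
\begin{equation}\label{E:hex}
(\Delta\otimes1)(R_\beta)=\sum_{\gamma+\gamma'=\beta}R_\gamma^{13}R_{\gamma'}^{23}.
\end{equation}

\begin{lemma}\label{L:tri}
$R_\beta=0$ for all $\beta\notin Q_+$.
\end{lemma}

\begin{proof}
Suppose not. Among the nonzero $R_\beta$ with $\beta\notin Q_+$ choose one of least order $n\geq1$, and let $b$ be its leading coefficient. In each term of \eqref{E:hex} one of $\gamma,\gamma'$ lies outside $Q_+$. So the terms with $\gamma,\gamma'\neq0$ are divisible by $h^{n+1}$, and the coefficient of $h^n$ gives
$$(\Delta_0\otimes1)(b)=b^{13}+b^{23}.$$
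By (P1), $b\in\g_\beta\otimes U(\g)$. In particular $\beta$ is a negative root.

Exchange the first two factors in \eqref{E:hex} and subtract:
$$\big((\Delta-\Delta^{op})\otimes1\big)(R_\beta)=\sum_{\gamma+\gamma'=\beta}[R_\gamma^{13},R_{\gamma'}^{23}].$$
Keep the terms whose second factor has degree zero, and take the coefficient of $h^{n+1}$. Put $t=1\otimes t_\beta\otimes1$. On the left we get $-\frac12b^{13}t$, by \eqref{E:limit} and Lemma \ref{L:delta}(a). On the right only $[R_\beta^{13},R_0^{23}]$ remains, and by \eqref{E:Oh} it gives $\frac12[b^{13},\Oh^{23}]=\frac12b^{13}t$. Hence $b^{13}t=0$, which is impossible since $b\neq0$ and $t_\beta\neq0$.
\end{proof}

\begin{lemma}\label{L:R0}
$R_0=q^{\Oh}$.
\end{lemma}

\begin{proof}
By Lemmas \ref{L:tri} and \ref{L:sym}, $R_0$ satisfies the equations
$$(\Delta\otimes1)(X)=X^{13}X^{23},\qquad(\omega\otimes\omega)(X)=X^{21}.$$
So does $q^{\Oh}$. Suppose that $R_0-q^{\Oh}$ is nonzero, with order $n\geq1$ and leading coefficient $b$. The first equation gives $(\Delta_0\otimes1)(b)=b^{13}+b^{23}$, so $b\in\h\otimes U(\g)$. The second gives $(\omega\otimes\omega)(b)=b^{21}$. It follows that $b\in\h\otimes\h$, and then that $b=b^{21}$.

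For $\lambda,\mu\in\h^*$, consider the tensor product of the two Verma modules over $\g$ with highest weight vectors $v_\lambda$ and $v_\mu$. It is graded by $-Q_+$, and $v=v_\lambda\otimes v_\mu$ spans its degree zero part. So every element of $H\otimes H$ of total degree zero multiplies $v$ by a scalar, and only its component of degree $(0,0)$ contributes to that scalar. For $\Omega$ the scalar is $(\lambda,\mu)$. For each of $R$ and $R^{21}$ it is
$$q^{(\lambda,\mu)}+h^n(\lambda\otimes\mu)(b)+O(h^{n+1}).$$
But $R^{21}R=J^{-1}e^{h\Omega}J$ multiplies $v$ by $q^{2(\lambda,\mu)}$. Hence $2(\lambda\otimes\mu)(b)=0$ for all $\lambda,\mu$, contradicting $b\neq0$.
\end{proof}

\subsection{Generators and relations for $\UhA$}
The next lemma will be used to check the relations.

\begin{lemma}\label{L:skew}
Let $X\in H$ be nonzero of degree $\beta$, with leading coefficient $x$. Suppose that
$$\Delta(X)=X\otimes q^{a}+q^{a'}\otimes X$$
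for some $a,a'\in\h$. Then $x\in\g_\beta$, and $\beta$ is zero or $\pm\alpha_i$ for some $i$. If $\beta=0$ and $a\neq a'$, then $x\in\C(a-a')$.
\end{lemma}

\begin{proof}
Dividing by a power of $h$, we may assume $X\equiv x\bmod h$. Then $x$ is primitive, so $x\in\g_\beta$. Also $(\Delta-\Delta^{op})(X)=X\wedge(q^a-q^{a'})$, so \eqref{E:limit} gives $\delta(x)=\frac12x\wedge(a-a')$. If $\beta\neq0$, apply Lemma \ref{L:delta}(b). If $\beta=0$, use $\delta(\h)=0$.
\end{proof}

\begin{prop}\label{P:gen}
There are elements $E_i,F_i\in H$ of degrees $\alpha_i,-\alpha_i$, congruent to $e_i,f_i$ modulo $h$, which satisfy \eqref{E:weights}, \eqref{E:EF} and \eqref{E:coprod} in place of $\E_i,\F_i$.
\end{prop}

\begin{proof}
By Lemma \ref{L:tri}, equation \eqref{E:hex} for a simple root reads
$$(\Delta\otimes1)(R_{\alpha_i})=R_{\alpha_i}^{13}R_0^{23}+R_0^{13}R_{\alpha_i}^{23}.$$
Put $\Theta=h^{-1}q^{-\Oh}R_{\alpha_i}\in H\otimes H$. By Lemma \ref{L:R0} and \eqref{E:Oh},
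\begin{equation}\label{E:Theta}
(\Delta\otimes1)(\Theta)=q^{-\Oh^{23}}\Theta^{13}q^{\Oh^{23}}+\Theta^{23}=\Theta^{13}(1\otimes K_i\otimes1)+\Theta^{23}.
\end{equation}
Modulo $h$, $\Theta$ is the component of $r$ in $\g_{\alpha_i}\otimes\g_{-\alpha_i}$, a nonzero multiple of $e_i\otimes f_i$. So we can choose a functional $\ell$ such that
$$E_i:=(1\otimes\ell)(\Theta)$$
is congruent to $e_i$. Put $F_i=-\omega(E_i)$; we will rescale it below. The coproduct of $E_i$ is given by \eqref{E:Theta}, and that of $F_i$ follows by Lemma \ref{L:sym}. Both agree with \eqref{E:coprod}. The degrees of $E_i$ and $F_i$ give \eqref{E:weights} and the correct parities.

Let $X=[E_i,F_j]$. Since $\alpha_i(t_{\alpha_j})=\alpha_j(t_{\alpha_i})$, the elements $E_i\otimes K_i$ and $K_j^{-1}\otimes F_j$ supercommute. Therefore
$$\Delta(X)=X\otimes K_i+K_j^{-1}\otimes X.$$
If $i\neq j$, then $X$ has degree $\alpha_i-\alpha_j$, and so $X=0$ by Lemma \ref{L:skew}.

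Let $i=j$. The element $Y=(K_i-K_i^{-1})/(q_i-q_i^{-1})$ satisfies the same coproduct formula as $X$, and $X\equiv Y\equiv h_i\bmod h$. Choose a linear form $\varphi$ on $U(\g)$ with $\varphi(h_i)=1$, extend it $\C[[h]]$-linearly, and put $c=\varphi(Y)/\varphi(X)\in1+h\C[[h]]$. If $cX-Y$ were nonzero, its leading coefficient would be a nonzero multiple of $h_i$, by Lemma \ref{L:skew}. This is impossible because $\varphi(cX-Y)=0$. Replacing $F_i$ by $cF_i$, we obtain \eqref{E:EF}.
\end{proof}

Let $T=\bigoplus_{\beta\in Q_+}T_\beta$ be the superalgebra of noncommutative polynomials over $\C[[h]]$ in variables with the degrees and parities of the $e_i$. For $p\in T$ we write $p(E)$ for its value at the $E_i$, and similarly for the other families of generators. We evaluate elements of $T\otimes T$ at pairs of families in the same way.

\begin{lemma}\label{L:serre}
Let $p\in T_\beta$. If $p(\E)=0$ in $\DJgA$, then $p(E)=0$ in $H$. Likewise $p(\F)=0$ implies $p(F)=0$.
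\end{lemma}

\begin{proof}
We use induction on the height of $\beta$. In heights $0$ and $1$ the hypothesis forces $p=0$, by Theorem \ref{T:DJ}. Let the height be at least $2$. Expand $\Delta(p(E))$ by \eqref{E:coprod} and move the $K_i$ to the right by \eqref{E:weights}. This gives
\begin{equation}\label{E:expand}
\Delta(p(E))=p(E)\otimes q^{t_\beta}+1\otimes p(E)+\sum_{0<\gamma<\beta}p_\gamma(E,E)\,(1\otimes q^{t_\gamma}),
\end{equation}
with elements $p_\gamma\in T_\gamma\otimes T_{\beta-\gamma}$ that depend only on $p$. The same formula, with the same $p_\gamma$, holds for the $\E_i$. Its terms have distinct degrees in the first factor, so $p(\E)=0$ implies $p_\gamma(\E,\E)=0$ for each $\gamma$.

Write $p_\gamma=\sum_kp'_k\otimes p''_k$. For any functional $\ell$ on $\DJgA$, the polynomial $\sum_k\ell(p''_k(\E))\,p'_k\in T_\gamma$ vanishes at $\E$. By induction it vanishes at $E$. Thus $p_\gamma(E,\E)=0$ by (P2). The same argument in the second factor now gives $p_\gamma(E,E)=0$.

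So the sum in \eqref{E:expand} vanishes. As $\beta$ has height at least $2$, Lemma \ref{L:skew} shows that $p(E)=0$. The proof for the $F_i$ is the same, with the group-like elements appearing in the first factor.
\end{proof}

\subsection{Proof of Theorem \ref{T:main}}\label{SS:proof}

\begin{proof}[Proof of Theorem \ref{T:main}]
By Proposition \ref{P:gen} and Lemma \ref{L:serre}, the elements $E_i,F_i$ and the subspace $\h\subset H$ satisfy all the defining relations of $\DJgA$. So there is a homomorphism of superalgebras
$$\alpha:\DJgA\to H,\qquad \alpha|_\h=id,\quad\alpha(\E_i)=E_i,\quad\alpha(\F_i)=F_i.$$
It respects the coproducts, since it does so on the generators. Modulo $h$ it is the identity of $U(\g)$, so it is bijective by (P3). A counit and an antipode are determined by the product and coproduct, so $\alpha$ is an isomorphism of Hopf superalgebras.
\end{proof}

\section{Two complements}\label{S:compl}

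\subsection{The $R$-matrices correspond}
The universal $R$-matrix of \cite{KT,Yam} is the sum of $q^{\Oh}$ and of terms of degree $(\beta,-\beta)$ with $\beta>0$. The following uniqueness statement, of a well-known kind (compare \cite[Chapter 4]{L}), therefore applies to it.

\begin{prop}
If $R'$ is a quasitriangular structure on $\DJgA$ of this form, then $(\alpha\otimes\alpha)(R')=R$.
\end{prop}

\begin{proof}
Put $D=(\alpha\otimes\alpha)(R')-R=\sum_{\beta>0}D_\beta$. Suppose $D\neq0$, and take $\beta$ of least height with $D_\beta\neq0$. Subtracting the two instances of \eqref{E:hex} gives
$$(\Delta\otimes1)(D_\beta)=D_\beta^{13}R_0^{23}+R_0^{13}D_\beta^{23}.$$
As in \eqref{E:Theta}, every element $X=(1\otimes\ell)(q^{-\Oh}D_\beta)$ satisfies $\Delta(X)=X\otimes q^{t_\beta}+1\otimes X$. By Lemma \ref{L:skew}, $\beta=\alpha_i$ for some $i$, and the leading coefficient of $D_\beta$ is $e_i\otimes y$ with $y\neq0$.

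In the identity $D\Delta(F_i)=\Delta^{op}(F_i)D$, keep the terms whose first factor has degree zero. We obtain $D_\beta(F_i\otimes1)=(F_i\otimes K_i^{-1})D_\beta$. At the order of $D_\beta$ this says $h_i\otimes y=0$, a contradiction.
\end{proof}

\subsection{The Serre ideal as a radical}
One may also define $\DJgA$ without a list of Serre-type relations. With $p_\gamma$ as in \eqref{E:expand}, define submodules $N_\beta\subset T_\beta$ recursively. In heights $0$ and $1$ put $N_\beta=0$. In greater heights let $N_\beta$ consist of the $p$ for which every $p_\gamma$ vanishes in $(T_\gamma/N_\gamma)\otimes(T_{\beta-\gamma}/N_{\beta-\gamma})$. This is the usual recursive description of the radical of the bilinear form of \cite{L,Yam}, for which the product is adjoint to the coproduct. Let $\mathcal U$ be defined by \eqref{E:weights}, \eqref{E:EF} and the relations $p(\E)=p(\F)=0$ for all $\beta$ and all $p\in N_\beta$. The next proof does not use Theorem \ref{T:DJ}.

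\begin{prop}
The formulas for $\alpha$ define an isomorphism of superalgebras $\mathcal U\to H$. Hence Theorems \ref{T:DJ} and \ref{T:main} both hold for $\mathcal U$.
\end{prop}

\begin{proof}
We first show by induction that $N_\beta=\{p\in T_\beta:p(E)=0\}$. This is clear in heights $0$ and $1$. In greater heights, the modules $T_\gamma/N_\gamma$ with $0<\gamma<\beta$ embed in $H$ by induction. So they are free of finite rank, and by (P2) their tensor products embed in $H\otimes H$. Thus $p\in N_\beta$ if and only if every $p_\gamma(E,E)$ is zero. By \eqref{E:expand} and Lemma \ref{L:skew} this is equivalent to $p(E)=0$. Since $F_i$ is a scalar multiple of $\omega(E_i)$, it also implies $p(F)=0$. So $\alpha:\mathcal U\to H$ is well defined.

Next let $p\in T_\beta$ with $\beta>0$ and $p(E)\neq0$, and let $u$ be the leading coefficient of $p(E)$. By \eqref{E:expand}, all first factors of $\Delta_0(u)-1\otimes u$ have positive degree. Identify $U(\g)$ with $S(\g)$, as a graded supercoalgebra, by symmetrization. Then the partial derivatives of $u$ with respect to the variables in $\borel_-$ vanish, and so $u\in U(\nilp_+)$.

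Suppose now that $p(E)\equiv0\bmod h$. By the last paragraph we can cancel its leading coefficients one after another, and find $p'\in T_\beta$ with $p(E)=hp'(E)$. Then $p-hp'\in N_\beta$. Thus every relation among the $e_i$ holds in $\mathcal U/h\mathcal U$. The same is true for the $f_i$, which satisfy the same homogeneous relations. By \eqref{E:weights} and \eqref{E:EF}, multiplication gives a surjection
$$U(\nilp_-)\otimes U(\h)\otimes U(\nilp_+)\to\mathcal U/h\mathcal U .$$
Its composite with $\alpha$ modulo $h$ is bijective by the Poincar\'e-Birkhoff-Witt theorem. So $\alpha$ is bijective modulo $h$, and hence bijective by (P3).
\end{proof}

\begin{thebibliography}{99}

\bibitem{AS} N. Andruskiewitsch and H.-J. Schneider, \emph{Pointed Hopf algebras}, in: New directions in Hopf algebras, MSRI Publ. 43, Cambridge Univ. Press, 2002, 1--68.

\bibitem{D1} V. G. Drinfeld, \emph{Quantum groups}, Proceedings of the International Congress of Mathematicians (Berkeley, 1986), Amer. Math. Soc., 1987, 798--820.

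\bibitem{D2} V. G. Drinfeld, \emph{On quasitriangular quasi-Hopf algebras and a group closely connected with $\mathrm{Gal}(\overline{\mathbb Q}/\mathbb Q)$}, Leningrad Math. J. 2 (1991), 829--860.

\bibitem{EG} B. Enriquez and N. Geer, \emph{Compatibility of quantization functors of Lie bialgebras with duality and doubling operations}, Selecta Math. 15 (2009), 1--59; arXiv:0707.2337.

\bibitem{EK1} P. Etingof and D. Kazhdan, \emph{Quantization of Lie bialgebras, I}, Selecta Math. 2 (1996), 1--41; arXiv:q-alg/9506005.

\bibitem{EK6} P. Etingof and D. Kazhdan, \emph{Quantization of Lie bialgebras, part VI: quantization of generalized Kac-Moody algebras}, Transform. Groups 13 (2008), 527--539; arXiv:math/0004042.

\bibitem{FRT} L. D. Faddeev, N. Yu. Reshetikhin and L. A. Takhtajan, \emph{Quantization of Lie groups and Lie algebras}, Leningrad Math. J. 1 (1990), 193--225.

\bibitem{G06} N. Geer, \emph{Etingof-Kazhdan quantization of Lie superbialgebras}, Adv. Math. 207 (2006), 1--38; arXiv:math/0409563.

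\bibitem{G07} N. Geer, \emph{Some remarks on quantized Lie superalgebras of classical type}, J. Algebra 314 (2007), 565--580; arXiv:math/0508440.

\bibitem{K} V. G. Kac, \emph{Lie superalgebras}, Adv. Math. 26 (1977), 8--96.

\bibitem{KT} S. M. Khoroshkin and V. N. Tolstoy, \emph{Universal $R$-matrix for quantized (super)algebras}, Comm. Math. Phys. 141 (1991), 599--617.

\bibitem{LZZ} G. I. Lehrer, H. Zhang and R. B. Zhang, \emph{First fundamental theorems of invariant theory for quantum supergroups}, arXiv:1602.04885.

\bibitem{LWX} Q. Li, Z. Wang and X. Xu, \emph{Stokes phenomenon and quantum supergroup $U_q(\mathfrak{gl}(m|n))$}, arXiv:2606.00993.

\bibitem{L} G. Lusztig, \emph{Introduction to quantum groups}, Birkh\"auser, Boston, 1993.

\bibitem{Yam} H. Yamane, \emph{Quantized enveloping algebras associated with simple Lie superalgebras and their universal $R$-matrices}, Publ. Res. Inst. Math. Sci. 30 (1994), 15--87.

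\end{thebibliography}

\end{document}
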